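# Exact Langevin description and universality classes of the contact process on annealed networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the contact process on uncorrelated annealed networks with arbitrary degrees, without any adiabatic approximation. At the critical point, every relaxation time of the process is within one time unit of the corresponding relaxation time of a one-dimensional Langevin equation, for every size and every degree sequence. We then classify the scaling limits, which are labeled by entire functions of the Laguerre–Pólya class. The known finite-size scaling theory is the Gaussian member of this family. For scale-free networks with the natural cutoff the limit is random, and the sample-averaged survival probability has a stretched exponential tail with exponent $2(\gamma-1)/(\gamma+1)$. Outliers change the universality class, because each one acts as a unit source of particles. At the shifted critical point, $h$ macroscopic outliers turn a lifetime of order $L$ into one of order $L\ln L$ for $h=1$ and $L^h$ for $h\ge2$.

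## I. Introduction

Dynamical processes on networks are strongly affected by broad degree distributions, such as the scale-free form $P(k)\sim k^{-\gamma}$ with $2<\gamma<3$ [1]. Most of what is known about them comes from heterogeneous mean-field theory, which describes infinite systems. Near an absorbing phase transition, the number of particles and the degrees of the hubs both fluctuate, and a theory of finite systems is needed.

The contact process (CP) has been the main testing ground for such a theory [2–4]. For annealed networks, Boguñá, Castellano and Pastor-Satorras [5] derived a Langevin equation by eliminating the degree classes adiabatically. They obtained from it the finite-size scaling under a hard degree cutoff, and proposed the role of outliers and of fluctuating cutoffs as a subject for further work. These cases are the most delicate for their derivation, which treats the occupation of each degree class as a continuous variable even when the class is a single hub.

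In this paper we replace the adiabatic elimination by inequalities valid for every degree sequence. This proves the scaling laws of Ref. [5] for the lifetime and the surviving density, and extends them to all cutoffs. It also uncovers universality classes that the earlier theory does not contain. In particular, the equation proposed in Ref. [5] for a network with an outlier misses a term of leading order.

Section II defines the model and Sec. III reviews earlier work. Section IV compares the CP with a Langevin equation at finite size, and Sec. V classifies the scaling limits. Sections VI and VII treat scale-free networks and outliers, and Sec. VIII concludes. The longer proofs are in the Appendices.

## II. The contact process on an annealed network

The network is specified by its degrees $k_1\ge\dots\ge k_N\ge1$. Brackets denote averages over this particular sequence. For a creation rate $\lambda>0$ we set

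$$w_i=\frac{k_i}{N\langle k\rangle},\qquad u_i=\lambda w_i,\qquad g=\frac{\langle k^2\rangle}{\langle k\rangle^2}=N\sum_i w_i^2 .$$

Each particle dies at rate 1. At rate $\lambda$ it selects a vertex $i$ with probability $w_i$ and places an offspring there if $i$ is empty. If $A$ is the occupied set and $n=|A|$, the transitions are

$$A\to A\cup\{i\}\ \text{ at rate } u_in\quad(i\notin A),\qquad A\to A\setminus\{i\}\ \text{ at rate }1\quad(i\in A). \tag{1}$$

Let $-H$ be the generator, acting on functions that vanish at $A=\emptyset$. We will see that its eigenvalues are real. We study three quantities.

* The relaxation times $\tau_1>\tau_2\ge\dots$ are the inverse eigenvalues of $H$, with $\tau_j=0$ for $j\ge2^N$. The largest, $\tau_1$, is the cutoff time of spreading experiments.
* The quasi-stationary (QS) state is the long-time law of surviving runs. Its mean lifetime is $\tau_1$, and we call its mean density $\rho_s$.
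* The survival probability is $S(t)=\sum_iw_iS_i(t)$, where $S_i(t)$ refers to a single seed at vertex $i$.

Throughout, $\simeq$ means that the ratio of the two sides tends to 1.

## III. Previous finite-size scaling theories

The Langevin equation of Ref. [5] has drift $n[B(n)-1]$, where

$$B(s)=\sum_i\frac{u_i}{1+u_is}\le\lambda . \tag{2}$$

Linearizing $B$ gives $\tau_1\sim\sqrt{N/g}$ and $\rho_s\sim(gN)^{-1/2}$ at $\lambda=1$, as anticipated in Ref. [4].

Noh and Park [6] reached the same laws through a random-walk mapping, and showed that $g$ is not self-averaging at the natural cutoff. Ferreira, Ferreira and Pastor-Satorras [7] obtained the QS distribution and corrections to scaling from an approximate one-step process. All these works assume that the degree classes follow $n$ quasi-statically, and support the assumption by simulations. Quenched networks were studied numerically in Ref. [8].

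The rigorous near-critical results known to us concern equal degrees. In that case Dolgoarshinnykh and Lalley [9] proved the diffusion limit, and Foxall [10] classified the extinction times. The rates (1) also define an epidemic with heterogeneous susceptibility. Clancy [11] computed its lifetime for a fixed number of degree classes and fixed $\lambda>1$. His leading exponent is the maximum of $\ln Z$, with $Z$ the function introduced next.

## IV. Exact comparison with a Langevin equation

### A. An auxiliary variable

On nonempty sets the rates (1) satisfy detailed balance with respect to

$$\pi(A)=(|A|-1)!\prod_{i\in A}u_i .$$

Weights of this kind are familiar from reversible queues [12], and so is the use of Euler's integral to remove the factorial [13]. Define

$$Z(s)=e^{-s}\prod_i(1+u_is),\qquad p_i(s)=\frac{u_is}{1+u_is}, \tag{3}$$

so that $Z'/Z=B-1$ and $\sum_ip_i=sB$. Let $\mu_s$ be the law under which the vertices are occupied independently with probabilities $p_i(s)$. Then

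$$Z(s)\mu_s(A)=e^{-s}s^{|A|}\prod_{i\in A}u_i,\qquad \pi(A)=\int_0^\infty\mu_s(A)\,Z(s)\frac{ds}{s}. \tag{4}$$

We use Eq. (4) to compare dynamics. The operator $H$ is symmetric in $\ell^2(\pi)$, with norm and quadratic form

$$\|f\|^2=\sum_{A\ne\emptyset}\pi(A)f(A)^2,\qquad \mathcal E(f)=\sum_{A\neq\emptyset}\pi(A)\sum_{i\in A}[f(A)-f(A\setminus\{i\})]^2 .$$

We compare it with the Itô equation

$$ds=s\,[B(s)-1]\,dt+\sqrt{2s}\,dW, \tag{5}$$

absorbed at $s=0$. Its generator $G\mapsto sZ^{-1}(ZG')'$ has norm and quadratic form

$$\|G\|^2=\int_0^\infty G^2Z\,\frac{ds}s,\qquad \mathcal D(G)=\int_0^\infty ZG'^2\,ds .$$

Let $\tilde\tau_1>\tilde\tau_2>\dots$ be its relaxation times. Let $Y_n$ be a Gamma variable of shape $n$ and unit scale, with $Y_0=0$.

**Lemma 1.** *Let $f(\emptyset)=0$, and let $G$ be Lipschitz with $G(0)=0$. Put $F(s)=\mu_s[f]$ and $\hat G(A)=\mathbb E\,G(Y_{|A|})$. Then*

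$$0\le\|f\|^2-\|F\|^2\le\mathcal E(f),\qquad \int_0^\infty\frac ZB\,F'^2\,ds\le\mathcal E(f), \tag{6}$$

$$0\le\|G\|^2-\|\hat G\|^2\le\mathcal D(G),\qquad \mathcal E(\hat G)\le\int_0^\infty ZB\,G'^2\,ds. \tag{7}$$

The proof is in Appendix A.

### B. Relaxation times

**Theorem 1.** *For every degree sequence, every $\lambda>0$ and every $j\ge1$,*

$$\tau_j\le1+\lambda\tilde\tau_j,\qquad \tilde\tau_j\le1+\lambda\tau_j. \tag{8}$$

*In particular, $|\tau_j-\tilde\tau_j|\le1$ at $\lambda=1$.*

*Proof.* For the first inequality we may assume $\tau_j>1$. On the span of the first $j$ eigenfunctions of $H$ we have $\|f\|^2\ge\tau_j\mathcal E(f)$. By Eqs. (6) and (2),

$$\|F\|^2\ge(\tau_j-1)\,\mathcal E(f)\ge(\tau_j-1)\,\mathcal D(F)/\lambda .$$

The map $f\mapsto F$ is therefore injective on this span, and the max–min principle gives $\tilde\tau_j\ge(\tau_j-1)/\lambda$. The second inequality follows in the same way from Eq. (7), applied to $j$-dimensional spaces of smooth functions of compact support. ∎

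For $\eta\ge0$, let $\Omega(\eta)$ be the lowest decay rate of

$$dX=-\frac{X^2}{1+\eta X}\,dt+\sqrt{2X}\,dW,$$

absorbed at zero. Appendix A also proves the following consequence.

**Corollary 1.** *At $\lambda=1$, for every degree sequence,*

$$\frac{\sqrt{N/g}}{\Omega(0)}-1\le\tau_1\le\frac{\sqrt{N/g}}{\Omega(1)}+1. \tag{9}$$

*Both prefactors are optimal, and $\sqrt{2/\pi}\le1/\Omega(0)\le1/\Omega(1)\le2$.*

The law $\tau_1\sim\sqrt{N/g}$ therefore needs no assumption on the cutoff, provided that $g$ is computed from the actual sample.

## V. Universality classes

Consider a sequence of networks, with rates $\lambda$ and scales $L$ that depend on $N$. We assume

$$\lambda\text{ bounded},\qquad L\to\infty,\qquad \psi_N(x)\equiv\frac{Z(Lx)}{Z(L)}\to\psi(x)>0\ \text{ for all }x>0, \tag{10}$$

where $\psi$ is finite and $\psi(x)\to0$ as $x\to\infty$. The candidate limit of $n(Lt)/L$ is

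$$dX=X\,\frac{\psi'(X)}{\psi(X)}\,dt+\sqrt{2X}\,dW, \tag{11}$$

absorbed if it reaches zero. Put $d\nu=\psi\,dx/x$. Let $\Lambda_1<\Lambda_2<\dots$ be the decay rates of Eq. (11), let $G_j$ be the eigenfunctions normalized in $L^2(\nu)$, and set $c_j=\int G_j\,d\nu$.

**Theorem 2.** *Assume (10).*

*(i) The limit has the form*

$$\psi(x)=C\,x^h\,e^{ax-\kappa x^2/2}\prod_{i}(1+\theta_ix)e^{-\theta_ix}, \tag{12}$$

*with $h\in\{0,1,2,\dots\}$, $a\in\mathbb R$, $\kappa\ge0$, $\theta_i\ge0$ and $\sum\theta_i^2<\infty$. Here $h$ counts the vertices with $u_iL\to\infty$, and the $\theta_i$ are the finite limits of $u_iL$. Every function of this form that vanishes at infinity occurs.*

*(ii) For every $j$, $L/\tau_j\to\Lambda_j$. Moreover, $\Lambda_1>0$ if and only if $h=0$.*

*(iii) The QS law of $n/L$ converges, together with its mean, to the law proportional to $G_1\,d\nu$. Start the CP and Eq. (11) from these two laws. Then $\mathbb E\prod_l\varphi_l(n(Lt_l)/L)\to\mathbb E\prod_l\varphi_l(X_{t_l})$ for any finite set of times and any continuous $\varphi_l$ of compact support in $(0,\infty)$.*

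*(iv) If $h=0$, then for every $t>0$*

$$L\,S(Lt)\to\mathcal S(t)=\frac1{\psi(0)}\sum_j\Lambda_jc_j^2\,e^{-\Lambda_jt}. \tag{13}$$

*If $\langle k\rangle$ is bounded, the same limit holds for a uniformly chosen seed.*

The functions (12) are the Laguerre–Pólya functions without positive zeros, which arise classically as limits of polynomials with real roots [14]. The parametrization resembles that of Aldous and Limic for critical random graphs [15]. The drift in Eq. (11) is

$$h+aX-\kappa X^2-\sum_i\frac{\theta_i^2X^2}{1+\theta_iX}. \tag{14}$$

Rarely occupied vertices produce the logistic term, and hubs occupied a finite fraction of the time produce the sum. Each hub that is almost always occupied contributes a source of strength exactly one.

The next statement shows that the list is complete: at the intrinsic scale of the system, the only alternative is the active phase.

**Proposition 1.** *Define $L$ by $L[1-B(L)]=1$, and let $Q=\sum_ip_i(L)^2$. Suppose that $\lambda$ is bounded and $L\to\infty$. If $Q$ is bounded, then (10) holds along a subsequence. If $Q\to\infty$, then $\tau_1\ge cL\,e^{Q/8}/\sqrt Q$ for some $c>0$.*

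Both results are proved in Appendix B.

## VI. Scale-free networks

Let $\alpha=\gamma-1\in(1,2)$. We draw the degrees independently from a law with mean $\bar k$ and tail $\mathbb P(k>y)\simeq(m/y)^\alpha$, conditioned on $k\le M$. We assume that $M\to\infty$ and $M/(mN^{1/\alpha})\to b\in[0,\infty]$. For $M=N^{1/\omega}$, the cases $b=0$, $0<b<\infty$ and $b=\infty$ correspond to $\omega>\gamma-1$, $\omega=\gamma-1$ and $\omega<\gamma-1$.

For any scale $L$, setting $\lambda=1+a/L$ gives the identity

$$\ln Z(Lx)=ax+\sum_i\big[\ln(1+u_iLx)-u_iLx\big]. \tag{15}$$

### A. Forced cutoff

Let $b=0$ and $L=\sqrt{N/g}$. The sum $\sum k_i^2$ has mean of order $NM^{2-\alpha}$ and relative variance of order $M^\alpha/N\to0$. Hence $u_1L\to0$ in probability, while $\sum(u_iL)^2\to1$. Equation (15) gives $\psi\propto e^{ax-x^2/2}$. Theorem 2 thus proves the scaling forms of Refs. [5–7] for $\tau_1$, $\rho_s$ and $S(t)$.

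### B. Natural cutoff

Let $b>0$ and $L=\bar kN^{1-1/\alpha}/m$.

**Theorem 3.** *Let $\{\theta_i\}$ be a Poisson process of intensity $\alpha\theta^{-\alpha-1}d\theta$ on $(0,b)$. At $\lambda=1+a/L$, the quantities $\tau_j/L$, $N\rho_s/L$ and $LS(Lt)$ converge jointly in law to the limits given by Theorem 2 for the random function*

$$\psi(x)\propto e^{ax}\prod_i(1+\theta_ix)e^{-\theta_ix}. \tag{16}$$

*At $a=0$ the limit of $\tau_1/L$ is not deterministic. The sample average of $LS(Lt)$ then converges to $\mathbb E\,\mathcal S(t)$, and as $t\to\infty$*

$$\ln\mathbb E\,\mathcal S(t)\simeq-C_\gamma\,t^{2(\gamma-1)/(\gamma+1)}, \tag{17}$$

$$C_\gamma=(1+\zeta)\,\Gamma(1-\zeta)^{1/(1+\zeta)}\left[\frac{\Omega(0)^2}{4\zeta}\right]^{\zeta/(1+\zeta)},\qquad\zeta=\frac{\gamma-1}2 .$$

The proof is in Appendix C. All soft cutoffs $\omega<\gamma-1$ share the same limit. Its drift depends on each hub separately, so the disorder does not reduce to the fluctuations of $g$ found in Ref. [6].

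Each sample has an exponential cutoff in time, but the average does not. For $\gamma=5/2$, for instance, the exponent in Eq. (17) is $6/7$. The average is dominated by rare samples that lack large hubs. The mechanism is analogous to trapping among random obstacles [16]. Slow decay caused by sample fluctuations has also been observed numerically for epidemics on quenched networks [17].

## VII. Outliers as particle sources

If $h\ge1$, the limit (11) never reaches zero, and the lifetime is much longer than $L$. Define

$$I=\int_0^\infty\psi(x)\frac{dx}x,\qquad R=\int_0^L\frac{ds}{Z(s)} .$$

**Theorem 4.** *Assume (10) with $h\ge1$. The limiting QS density of $n/L$ is $\psi(x)/(Ix)$. There is a sequence $R_*$ with $R^2/(R+1)\le R_*\le R+1$ such that, for every $y>0$,*

$$\tau_1\simeq I\,Z(L)\,R_*,\qquad S(y\tau_1)\simeq\frac{e^{-y}}{\lambda R_*}. \tag{18}$$

The proof is in Appendix D.

To apply it, take a bulk network of total degree $K$ whose largest degree is negligible compared with $(\sum k_i^2)^{1/2}$, as in Sec. VI A. Let $L=\sqrt{N/g}$ be computed from the bulk alone. Add $h$ outliers of degree $vK$, with $v$ bounded and $vL\to\infty$. The model of Ref. [5] has $h=1$ and $v$ of order one. The shifted critical point is $\lambda_c=1+hv$, as found there for $h=1$.

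At $\lambda=\lambda_c(1+a/L)$ every vertex has $u_i=(1+a/L)k_i/K$. Hence, uniformly for bounded $x$,

$$Z(Lx)\simeq(1+vLx)^h\,e^{ax-x^2/2}.$$

The limiting equation is

$$dX=(h+aX-X^2)\,dt+\sqrt{2X}\,dW. \tag{19}$$

Reference [5] obtains this equation without the source, because it sets the occupation of the outlier equal to 1. The outlier is in fact empty a fraction $1/(1+vn)$ of the time, and it is then refilled at rate $vn$. The product tends to 1, which is of the same order as the other terms in the drift.

The QS density is proportional to $x^{h-1}e^{ax-x^2/2}$, so at $a=0$

$$\rho_s\simeq\frac{\sqrt2\,\Gamma\!\left(\frac{h+1}2\right)}{\Gamma\!\left(\frac h2\right)}\,\frac1{\sqrt{gN}}. \tag{20}$$

This is the size dependence reported in Ref. [5], which explains why the data collapse of the density did not reveal the missing term.

The lifetime does reveal it. We have $R\simeq v^{-1}\ln(vL)$ for $h=1$ and $R\simeq[(h-1)v]^{-1}$ for $h\ge2$. With $I_h(a)=\int_0^\infty x^{h-1}e^{ax-x^2/2}dx$, Theorem 4 gives

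$$\tau_1\simeq\begin{cases}I_1(a)\,L\ln(vL), & h=1,\\[4pt] \dfrac{I_h(a)}{h-1}\,L\,(vL)^{h-1}, & h\ge2,\ v\to0.\end{cases} \tag{21}$$

One macroscopic outlier therefore gives $\tau_1\simeq\sqrt{\pi/2}\,L\ln L$ at $\lambda_c$. A seed survives for this long with probability of order $1/\ln L$, whereas the equation without a source predicts a probability of order $1/L$ of surviving up to its cutoff time.

For $h\ge2$ macroscopic outliers, $R_*$ stays between two positive constants, and

$$\tau_1\ \text{is of order}\ (N/g)^{h/2}. \tag{22}$$

The dynamic exponent is multiplied by the number of outliers. In this case a single seed at the critical point survives for a time $\tau_1$ with probability bounded away from zero.

## VIII. Conclusions

We have shown that a one-dimensional Langevin equation reproduces the critical relaxation spectrum of the annealed CP to within one time unit, whatever the degrees. The scaling limits form the family (12), and the accepted finite-size scaling theory describes its Gaussian member. The natural cutoff selects a random member and produces stretched exponential averages. Outliers produce a zero of $\psi$ at the origin and change the size dependence of the lifetime.

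Some questions are not settled here. We have bounded the amplitude in Eq. (22) on both sides but not determined it, and we have not treated the decay from a fully occupied network. Our method also relies on detailed balance, which generally fails on quenched networks. It would be interesting to know whether outliers act as sources there too, and whether their strength remains an integer.

## Appendix A: Finite-size inequalities

**Proof of Lemma 1.** We use two classical Poincaré inequalities [18]. With $D_if(A)=f(A\cup\{i\})-f(A\setminus\{i\})$, they read

$$\mathrm{Var}_{\mu_s}f\le\sum_ip_i(1-p_i)\,\mu_s[(D_if)^2],\qquad \mathrm{Var}\,G(Y_n)\le\mathbb E[Y_nG'(Y_n)^2]. \tag{A1}$$

Since $D_if$ does not depend on the state of $i$, Eq. (4) gives

$$\mathcal E(f)=\int\sum_ip_i\,\mu_s[(D_if)^2]\,Z\frac{ds}s,\qquad \|f\|^2-\|F\|^2=\int\mathrm{Var}_{\mu_s}f\;Z\frac{ds}s .$$

The first part of Eq. (6) follows from Eq. (A1). Next, $F'=\sum_ip_i'\,\mu_s[D_if]$ and $0\le p_i'\le p_i/s$. By the Cauchy–Schwarz inequality,

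$$F'^2\le B\sum_i\frac{p_i}s\,\mu_s[(D_if)^2].$$

Multiplying by $Z/B$ and integrating gives the second part.

For Eq. (7), expanding the product in $Z$ gives

$$\|G\|^2-\|\hat G\|^2=\int G^2e^{-s}\frac{ds}s+\sum_{A\ne\emptyset}\pi(A)\,\mathrm{Var}\,G(Y_{|A|}).$$

The first term is at most $\int G'^2e^{-s}ds$, since integration by parts shows that the difference is $\int s^2[(G/s)']^2e^{-s}ds$. By Eq. (A1), the second term is at most $\int G'^2(Z-e^{-s})\,ds$. These two bounds add up to $\mathcal D(G)$.

Finally, integration by parts gives $\mathbb EG(Y_n)-\mathbb EG(Y_{n-1})=\mathbb EG'(Y_n)$ for $n\ge1$. Therefore

$$\mathcal E(\hat G)\le\sum_{A\neq\emptyset}\pi(A)\,|A|\,\mathbb E\,G'(Y_{|A|})^2=\int\mu_s[n]\,G'^2Z\frac{ds}s=\int ZBG'^2ds.\qquad∎$$

**Comparison of drifts.** Let $\psi_1,\psi_2$ be log-concave, positive on $[0,\infty)$, and vanishing at infinity. Then

$$\psi_1'/\psi_1\le\psi_2'/\psi_2\quad\Longrightarrow\quad\Lambda_1[\psi_1]\ge\Lambda_1[\psi_2]. \tag{A2}$$

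To see this, write the Green operator of Eq. (11) as

$$(\mathcal G_\psi G)(x)=\int_0^xdy\int_y^\infty\frac{\psi(z)}{\psi(y)}\,G(z)\frac{dz}z .$$

If $G>0$ is the ground state for $\psi_2$, then $\mathcal G_{\psi_1}G\le\mathcal G_{\psi_2}G=G/\Lambda_1[\psi_2]$. The kernel of $\mathcal G_{\psi_1}$ with respect to $\psi_1dx/x$ is symmetric and positive. Schur's test then bounds its norm by $1/\Lambda_1[\psi_2]$. In particular, $\Omega$ is nonincreasing.

**Proof of Corollary 1.** Put $L=\sqrt{N/g}$ and $\theta_i=w_iL$, so that $\sum\theta_i^2=1$. Then

$$\frac x{1+x}\le-\frac{d}{dx}\ln Z(Lx)=\sum_i\frac{\theta_i^2x}{1+\theta_ix}\le x .$$

Equation (A2) gives $\Omega(1)\le L/\tilde\tau_1\le\Omega(0)$, and Theorem 1 gives Eq. (9).

By Theorem 2, regular networks attain $\Omega(0)$ asymptotically. Adding one vertex with $\sqrt N\ll k_1\ll N$ to a bulk of bounded degree gives $\psi\propto(1+x)e^{-x}$, which attains $\Omega(1)$. The trial function $G=x$ gives $\Omega(0)\le\sqrt{\pi/2}$. For $N=\lambda=1$ we have $\tau_1=1$ and $\tilde\tau_1=1/\Omega(1)$, so Theorem 1 gives $1/\Omega(1)\le2$. ∎

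## Appendix B: Scaling limits

We follow the usual strategy for convergence of quadratic forms [19], and give the estimates in full. Write $\ell_N=\ln\psi_N$ and $d\nu_N=\psi_Ndx/x$. The constants $c,C>0$ do not depend on $N$, which is taken large.

### 1. Form of the limit

The $\ell_N$ are concave and converge pointwise. They therefore converge locally uniformly on $(0,\infty)$, with locally bounded derivatives. In particular,

$$B(Lx)=1+\ell_N'(x)/L\to1\quad\text{locally uniformly}. \tag{B1}$$

With $p_i=p_i(L)$,

$$-\ell_N''(x)=\sum_i\frac{p_i^2}{(1-p_i+p_ix)^2}. \tag{B2}$$

This function is decreasing, so $Q=-\ell_N''(1)\le2[\ell_N'(1/2)-\ell_N'(1)]$ is bounded.

Along a subsequence, each $p_i$ converges to some $\bar p_i$, and $Q\to\kappa+\sum\bar p_i^2$ with $\kappa\ge0$. Since $p_i\le\sqrt{Q/i}$, Eq. (B2) converges locally uniformly to

$$\kappa+\frac h{x^2}+\sum_i\frac{\theta_i^2}{(1+\theta_ix)^2}.$$

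Here $h$ counts the $\bar p_i$ equal to 1, and $\theta=\bar p/(1-\bar p)$ for the others. Integrating twice gives Eq. (12). The zeros of this entire function determine $h$ and the $\theta_i$, so they do not depend on the subsequence.

Conversely, given Eq. (12), take

* $h$ vertices with $u=L^{-1/2}$;
* one vertex with $u=\theta_i/L$ for each nonzero $\theta_i$ with $i\le J$;
* about $L^2/\kappa$ identical vertices, or $L^3$ if $\kappa=0$, with total weight $1+(a-\sum_{i\le J}\theta_i)/L$.

Let $L\to\infty$, with $J\to\infty$ slowly enough. Expanding $\ln Z(Lx)$ gives the required limit, with $\lambda\to1$. Integer degrees approximate these weights arbitrarily well. This proves part (i) of Theorem 2.

Put $\vartheta=u_1L$. We will also need the bound

$$\ell_N'(0)=\ell_N'(1)+\sum_i(1+u_iL)p_i^2\le C(1+\vartheta). \tag{B3}$$

If $h=0$, it shows that the $\ell_N$ are uniformly Lipschitz on $[0,1]$. In that case $Z(L)\to1/\psi(0)$ and $\lambda=1+\ell_N'(0)/L\to1$.

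### 2. Compactness

Let $F(0)=0$ and $\mathcal N^2=\int F^2d\nu_N+\int\psi_NF'^2dx$. On each compact subset of $(0,\infty)$ we have $|F|\le C\mathcal N$. We claim that

$$\frac{F(x)^2\psi_N(x)}x\le C\mathcal N^2\ln\frac ex\quad(x\le1),\qquad \int_1^\infty F^2\psi_N\,dx\le C\mathcal N^2. \tag{B4}$$

The function $\ell_N(x)-\ln(1+\vartheta x)$ is concave, with slope at least $-C$ at $x=1$. Hence

$$\frac{\psi_N(x)}{\psi_N(y)}\le C\,\frac{1+\vartheta x}{1+\vartheta y}\qquad(x\le y\le1).$$

In particular, $\psi_N\le C$ on $[0,1]$. Let $x_0=1/(1+\vartheta)$.

For $x_0\le x\le y\le1$ the last bound gives $\psi_N(x)/x\le C\psi_N(y)/y$. Combining this with

$$F(x)^2\le2F(1)^2+2\mathcal N^2\int_x^1\frac{dy}{\psi_N(y)}$$

proves the first claim for $x\ge x_0$. For $y\le x\le x_0$, Eq. (B3) gives $\psi_N(x)\le C\psi_N(y)$. Therefore $F(x)^2\le\mathcal N^2\int_0^xdy/\psi_N\le C\mathcal N^2x/\psi_N(x)$, which proves it for $x\le x_0$.

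For the second claim, choose $x_1\ge1$ and $c$ such that $\ell_N'\le-c$ on $[x_1,\infty)$. Integration by parts over $[x_1,x_2]$ gives

$$c\int F^2\psi_N\le F(x_1)^2\psi_N(x_1)+\frac c2\int F^2\psi_N+\frac2c\int F'^2\psi_N .$$

Letting $x_2\to\infty$ proves the claim.

Now consider a sequence of functions with bounded $\mathcal N$. It has a locally uniformly convergent subsequence, along which $\int F^2d\nu_N$ converges by Eq. (B4). The integrals $\int e^{-zx}F\,d\nu_N$ for $z\ge0$ and $\int xF\,d\nu_N$ also converge. Indeed, $|F|\psi_N/x\le C\mathcal N[x^{-1}\ln(e/x)]^{1/2}$ near zero, and $\psi_N\le Ce^{-cx}$ controls the tail through the Cauchy–Schwarz inequality. The same bounds give

$$\int|F|\,d\nu_N\le C\mathcal N. \tag{B5}$$

The form domain of Eq. (11) is the closure of $C_c^\infty(0,\infty)$. It consists of all $G\in L^2(\nu)$ with $\int\psi G'^2<\infty$, subject to $G(0)=0$ when $h=0$. For $h\ge1$ there is no boundary condition, because $\int_0dx/\psi=\infty$ [20]. The limits just obtained belong to this domain, since for $h=0$ we have $F^2\le Cx$ near zero.

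Equation (B4) passes to the limit, so the limiting spectrum is discrete. It is simple, as for any Sturm–Liouville problem with separated boundary conditions. Nonzero constants lie in the domain exactly when $h\ge1$, which is therefore the condition for $\Lambda_1=0$.

### 3. Spectrum

Let $(f,f')_N$ be the scalar product of $\ell^2(\pi)$ divided by $Z(L)$. Put $e_N(f)=L\mathcal E(f)/Z(L)$ and $\Lambda_j^N=L/\tau_j$. For $F(x)=\mu_{Lx}[f]$, Eq. (6) becomes

$$0\le(f,f)_N-\int F^2d\nu_N\le\frac{e_N(f)}L,\qquad\int\frac{\psi_NF'^2}{B(Lx)}\,dx\le e_N(f). \tag{B6}$$

Apply Eq. (7) to $G(s/L)$, with $G$ in a $j$-dimensional subspace of $C_c^\infty(0,\infty)$. Together with Eq. (B1) and the min–max principle, this gives $\limsup\Lambda_j^N\le\Lambda_j$.

For the opposite bound, let $f_j$ be orthonormal eigenfunctions of $H$, with $f_1>0$. By Eq. (B6) and $B\le\lambda$, their averages $F_j$ have bounded $\mathcal N$. Along a subsequence, $F_1,\dots,F_j$ converge to orthonormal functions in the form domain. By Eq. (B1) and weak lower semicontinuity, every unit vector in their span has energy at most $\liminf\Lambda_j^N$. Hence $\Lambda_j^N\to\Lambda_j$, which proves part (ii).

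By induction on $j$, the limit of $F_j$ is $\pm G_j$. With a suitable choice of signs,

$$c_j^N\equiv(f_j,1)_N=\int F_j\,d\nu_N\to c_j .$$

### 4. Quasi-stationary state

The QS law is proportional to $\pi f_1$. Since $\mathbb Ee^{-zY_n/L}=(1+z/L)^{-n}$ and $\mathbb EY_n=n$, Eq. (4) gives the identities

$$\mathbb E_{\rm QS}\Big(1+\frac zL\Big)^{-n}=\frac{\int e^{-zx}F_1\,d\nu_N}{c_1^N},\qquad \mathbb E_{\rm QS}\,\frac nL=\frac{\int xF_1\,d\nu_N}{c_1^N}.$$

Both converge, which proves the first statement of part (iii).

For the second, write $f_N\Rightarrow F$ if for each $\epsilon>0$ there is $G\in C_c^\infty(0,\infty)$ with

$$\int(F-G)^2d\nu<\epsilon,\qquad\limsup\int\mu_{Lx}[(f_N-G(x))^2]\,d\nu_N<\epsilon .$$

This notion is linear and implies convergence of scalar products. By Eq. (B6), $f_j\Rightarrow G_j$. The $G_j$ are complete and the semigroups are contractions, so time evolution preserves $\Rightarrow$.

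Under $\mu_{Lx}$, the variable $n/L$ has mean $xB(Lx)\to x$ and variance at most $\lambda x/L$. Also $\mu_{Lx}(n\ge\delta L)\le\lambda x/\delta$. Dominated convergence then shows that $\varphi_l(n/L)\Rightarrow\varphi_l$, and that multiplication by $\varphi_l(n/L)$ preserves $\Rightarrow$. For ordered times, the expectation in part (iii) equals

$$\big(f_1,\;e^{-Lt_1H}\varphi_1\,e^{-L(t_2-t_1)H}\varphi_2\cdots\big)_N\big/c_1^N,$$

so it converges to the stated limit.

### 5. Survival probability

The function $H1$ is the indicator of $n=1$, and $\pi(\{i\})=\lambda w_i$. Hence

$$\lambda S(Lt)=\frac{Z(L)}L\sum_j\Lambda_j^N(c_j^N)^2e^{-\Lambda_j^Nt}. \tag{B7}$$

Equations (B5) and (B6) give $(f,1)_N^2\le C[(f,f)_N+e_N(f)]$ for all $f$. Equivalently, $\sum_j(c_j^N)^2/(1+\Lambda_j^N)\le C$. The terms with $j\ge J$ in the sum (B7) thus add up to at most

$$C\sup_{z\ge\Lambda_J^N}z(1+z)e^{-zt}. \tag{B8}$$

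We may therefore pass to the limit term by term, which gives Eq. (13).

A union bound over the offspring of the seed gives, for every $i$,

$$S_i(t)\le S^+(t)\equiv e^{-t}+\lambda\int_0^te^{-r}S(t-r)\,dr .$$

Since $w_i\ge1/(N\langle k\rangle)$, we obtain

$$0\le S^+-\frac1N\sum_iS_i\le\langle k\rangle(S^+-S).$$

Moreover $LS^+(Lt)\to\mathcal S(t)$, because $S$ is monotone, $\mathcal S$ is continuous and $\lambda\to1$. This completes the proof of Theorem 2. ∎

*Continuity.* The quantities $\Lambda_1$ and $c_1^2$ are continuous under pointwise convergence of decaying functions (12). Indeed, let $\psi^{(r)}\to\psi$. By the construction in subsection 1, there is a network with $L\ge r$ and $\lambda\le2$ that approximates $\psi^{(r)}$ on $[1/r,r]$, and also its $\Lambda_1$ and $c_1^2$, to within $1/r$. Applying subsection 3 to this sequence of networks proves the assertion.

### 6. Proof of Proposition 1

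The function $s[1-B(s)]$ is convex, vanishes at zero and diverges at infinity. So $L$ is unique, and $\ell_N(1)=0$, $\ell_N'(1)=-1$.

By Eq. (B2), $|\ell_N''|\le Q/\min(1,x)^2$. If $Q$ is bounded, a subsequence of the $\ell_N$ converges. The limit is concave with slope $-1$ at $x=1$, so $\psi$ vanishes at infinity.

Suppose that $Q\to\infty$. We have $-\ell_N''\ge Q$ for $x\le1$ and $-\ell_N''\le Q$ for $x\ge1$. Thus $\ell_N\le1-Q/8$ on $[1/4,1/2]$, and $\ell_N\ge-3/2$ on $[1,1+Q^{-1/2}]$. Take a trial function that rises linearly from 0 to 1 on $[1/4,1/2]$ and is constant elsewhere. It gives $\tilde\tau_1\ge cLe^{Q/8}/\sqrt Q$, and Theorem 1 transfers the bound to $\tau_1$. ∎

## Appendix C: Averages over the degree sequence

We prove Theorem 3. The ordered variables $k_i/(mN^{1/\alpha})$ converge in law to the ordered points of the stated Poisson process [21]. Those smaller than $\epsilon$ have an expected sum of squares $O(\epsilon^{2-\alpha})$, so the convergence holds in $\ell^2$. Since $\langle k\rangle\to\bar k$ in probability, the same is true of $(u_iL)$.

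Realize this convergence almost surely. Equation (15) then gives Eq. (16), which vanishes at infinity because $\sum\theta_i=\infty$. Theorem 2 proves the convergence in law.

Now let $a=0$. Take the Poisson process on all of $(0,\infty)$ and put $V_\delta=\sum_{\theta_i<\delta}\theta_i^2$. For $\delta\le b$,

$$\max\left\{\frac{V_\delta\,x}{1+\delta x},\ \frac{V_b\,x}{1+\sqrt{V_b}\,x}\right\}\le-\frac{\psi'}{\psi}\le V_b\,x .$$

Rescaling $x$ and using Eq. (A2), we obtain

$$\Omega(1)\sqrt{V_b}\le\Lambda_1\le\Omega(0)\sqrt{V_b},\qquad \Lambda_1\ge\Omega\big(\delta/\sqrt{V_\delta}\big)\sqrt{V_\delta}. \tag{C1}$$

The variable $V_b$ takes arbitrarily small and arbitrarily large values with positive probability, so $\Lambda_1$ is not deterministic.

At $\lambda=1$ the CP is dominated by critical binary branching, so $S(t)\le1/(1+t)$. This gives the convergence of the sample averages, and also $\mathcal S(1)\le1$. For $t\ge1$ we then have

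$$c\sqrt{V_b}\,e^{-t\Omega(0)\sqrt{V_b}}\le\mathcal S(t)\le e^{-(t-1)\Lambda_1}. \tag{C2}$$

The upper bound follows from Eq. (13). For the lower bound, keep the first term of Eq. (13) and rescale to $V_b=1$. The functions (12) with $h=a=0$, $\psi(0)=1$ and $\kappa+\sum\theta_i^2=1$ form a compact family under pointwise convergence. On this family $\Lambda_1c_1^2$ is continuous and positive, so it has a deterministic lower bound $c>0$.

The Poisson formula gives $\mathbb Ee^{-zV_\infty}=\exp[-\Gamma(1-\zeta)z^\zeta]$. Therefore

$$J(y)\equiv\mathbb Ee^{-y\sqrt{V_\infty}}=\int_0^\infty\frac{y\,dz}{2\sqrt\pi\,z^{3/2}}\exp\Big[-\frac{y^2}{4z}-\Gamma(1-\zeta)z^\zeta\Big].$$

Laplace's method yields

$$\ln J(y)\simeq-C_\gamma\,[y/\Omega(0)]^\sigma,\qquad\sigma=\frac{2\zeta}{1+\zeta}=\frac{2(\gamma-1)}{\gamma+1}. \tag{C3}$$

The exponential Markov inequality gives $\mathbb P(V_\infty<C/t)\le\exp[-ct^{\zeta/(1-\zeta)}]$. Since $1/2<\zeta<1$, we have $\zeta<\sigma<1<\zeta/(1-\zeta)$. Note also that $V_\delta$ has the law of $V_\infty$ conditioned on the absence of points above $\delta$, an event of probability $e^{-\delta^{-\alpha}}$.

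For the lower bound in Eq. (17), Eq. (C2) and $V_b\le V_\infty$ give

$$\mathbb E\,\mathcal S(t)\ge c\,t^{-1/2}\left[J(t\Omega(0))-e^{b^{-\alpha}}\,\mathbb P(V_\infty<1/t)\right].$$

For the upper bound, fix $\eta>0$ and take $\delta=t^{-1/2}$ in Eq. (C1). For large $t$,

$$\mathbb E\,\mathcal S(t)\le e^{t^\zeta}\left[J\big((t-1)\Omega(\eta)\big)+\mathbb P\big(V_\infty<1/(\eta^2t)\big)\right].$$

On the logarithmic scale $t^\sigma$, only the terms containing $J$ matter.

It remains to let $\eta\to0$. For $\eta=r^{-1/2}$, the rate $\Omega(\eta)$ belongs to the function (12) with $r$ parameters $\theta_i$ equal to $\eta$. This function tends to $e^{-x^2/2}$ as $r\to\infty$, so $\Omega(\eta)\to\Omega(0)$ by continuity. The two bounds then give Eq. (17). ∎

## Appendix D: Lifetime in the presence of outliers

We prove Theorem 4. For $h\ge1$ we have $G_1=I^{-1/2}$ and $c_1^2=I$, so part (iii) of Theorem 2 gives the QS density. Since $B=1+Z'/Z$,

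$$\int_0^L\frac BZ\,ds=R+1-\frac1{Z(L)}\le R+1. \tag{D1}$$

By Fatou's lemma,

$$\frac{Z(L)R}L=\int_0^1\frac{dx}{\psi_N}\to\infty. \tag{D2}$$

For the upper bound on $\tau_1$, take $f_1$ as in Appendix B and let $F(s)=\mu_s[f_1]$. Then $\mathcal E(f_1)=Z(L)/\tau_1$, $F(0)=0$ and $F(L)^2\to1/I$. The Cauchy–Schwarz inequality, with Eqs. (6) and (D1), gives

$$F(L)^2\le(R+1)\,Z(L)/\tau_1 .$$

Hence $\tau_1\le[1+o(1)]\,IZ(L)(R+1)$.

For the lower bound, take $G(s)=R^{-1}\int_0^{\min(s,L)}dr/Z(r)$. It has $\mathcal D(G)=1/R$, which is $o(Z(L))$ by Eq. (D2). The same equation shows that $G(Lx)\to1$ for every $x>0$. Fatou's lemma and Eqs. (7) and (D1) now give

$$\|\hat G\|^2\ge[1-o(1)]\,IZ(L),\qquad\mathcal E(\hat G)\le\frac{R+1}{R^2}.$$

Since $\tau_1\ge\|\hat G\|^2/\mathcal E(\hat G)$, the first relation in Eq. (18) follows.

Finally, put $t=y/\Lambda_1^N$ in Eq. (B7). Since $\Lambda_2^N\to\Lambda_2>0$, Eq. (B8) bounds the terms with $j\ge2$ by $Ce^{-cy/\Lambda_1^N}=o(\Lambda_1^N)$. The first term gives $\lambda S(y\tau_1)\simeq IZ(L)e^{-y}/\tau_1$, which is the second relation. ∎
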